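\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}

\title[The Reddy--Suresh theorem]
{A short proof of the Reddy--Suresh theorem on admissible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be the function field of a curve over a complete discretely valued
field. Reddy and Suresh found a necessary condition for a finite group of
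order prime to the residue characteristic to be admissible over $F$. They
deduced it from a local--global principle for the index of a central simple
algebra. We prove both theorems directly, with no assumption on roots of
unity. The proof uses neither field patching nor the ramification theory of
the Brauer group. Its main step is a lemma on representations of a finite
group.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a complete discrete valuation ring with fraction field $K$ and
arbitrary residue field $k$. Let $F$ be a finitely generated extension of $K$
of transcendence degree one. For a discrete valuation $v$ of $F$, write $F_v$
for the completion and $\kappa(v)$ for the residue field. Call $v$
\emph{vertical} if its valuation ring dominates $T$ and $\kappa(v)$ is the
function field of a curve over $k$. A vertical valuation of a finite
extension of $F$ restricts to a vertical valuation of $F$.

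Following Schacher \cite{Sch}, a finite group is \emph{admissible} over a
field if it is the Galois group, over that field, of a maximal subfield of a
finite-dimensional central division algebra. We prove the main theorem of
Reddy and Suresh \cite[Theorem 1]{RS}, together with the local--global
principle \cite[Theorem 2]{RS} on which it rests.

\begin{thm}\label{A}
Let $\Gamma$ be a finite group whose order is invertible in $k$. If $\Gamma$
is admissible over $F$, then every Sylow subgroup $P$ of $\Gamma$ has normal
subgroups $P\supseteq P_1\supseteq P_2$ such that
\begin{enumerate}
\item $P/P_1$ and $P_2$ are cyclic;
\item $P_1/P_2$ is admissible over a finite extension of $\kappa(v)$, for
some vertical discrete valuation $v$ of $F$.
\end{enumerate}
\end{thm}

\begin{thm}\label{B}
Let $A$ be a central simple $F$-algebra whose index is a power of a prime
$\ell\ne\operatorname{char}k$. Then $\ind A=\ind(A\otimes_FF_v)$ for some
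vertical discrete valuation $v$ of $F$.
\end{thm}

\subsection*{Previous work}
For algebraically closed $k$, the admissible groups of order invertible in
$k$ were determined by Harbater, Hartmann and Krashen \cite{HHK2}. Reddy and
Suresh prove the index equality of Theorem~\ref{B} when $K$ contains a
primitive root of unity of order $\ind A$. They deduce Theorem~\ref{A} from
it, although they state Theorem~\ref{A} without that hypothesis. In both
statements they allow $v$ to be non-vertical. (We refer throughout to the
arXiv version of \cite{RS}.) Their proof combines resolution of singularities
with
\begin{itemize}
\item the field patching theorem for the index \cite[Theorem 5.1]{HHK1};
\item Saltman's description of Brauer classes ramified along a normal
crossings divisor \cite{Sal};
\item purity and lifting theorems for Azumaya algebras;
\item the index formula for tame algebras over a complete discretely valued
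field.
\end{itemize}
The index is then computed separately for each kind of patch and each kind of
ramification.

The local analysis was later carried out without roots of unity, by Parimala,
Preeti and Suresh for finite residue fields \cite[\S5]{PPS} and by Suresh in
general \cite[\S6]{Sur}. So we do not claim the removal of that hypothesis as
new. Gille and Parimala \cite{GP} extended the local--global principle to
twisted flag varieties, under a restriction on $\operatorname{char}k$, using
patching and loop torsors. Every earlier proof of Theorem~\ref{B} known to us
consists of a patching theorem followed by a structure theory over
two-dimensional complete local rings.

\subsection*{What is new}
The contribution is the proof, which uses none of the four results listed
above and has no case analysis. We represent the algebra by a cocycle of an
$\ell$-group with values in roots of unity. Such a cocycle is a unit on every
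normal model of the splitting field, so no ramification divisor has to be
considered. Modules over the completions give twisted vector bundles on the
components of the closed fibre. The only difficulty is that these bundles
need not agree at the nodes, and Lemma~\ref{simple}, an argument with
characters, removes it. The glued bundle lifts to the model and bounds the
index. Theorem~\ref{A} then follows by writing down a crossed product inside
a residue division ring. This replaces the residue and index computations of
\cite[3.1--3.4]{RS}.

Several ideas are borrowed. Bounding the index by deforming twisted bundles
from the closed fibre is Lieblich's method \cite{Lie}; see also \cite{AAIKL},
where a normal crossings divisor is split into regular pieces as below.
Passing to a Sylow subgroup to obtain a tame action is familiar from Gabber's
prime-to-$\ell$ alterations. Elementary transformations are a known way to
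change the representation on a fibre; see for example \cite{KT}. Galois
maximal subfields of residue algebras are studied in much greater generality
in \cite{HNW}.

\subsection*{What is assumed}
We use textbook facts on central simple algebras \cite{GS}, including the
extension of a complete discrete valuation to a division algebra
\cite[XII, \S2]{Ser}. We also use two general theorems of algebraic geometry.

\smallskip
\noindent\textbf{Resolution} (\cite{Lip};
\cite[8.3.44, 9.2.7, 9.2.26]{Liu}).
Let $\cX$ be a normal integral flat projective $T$-scheme of dimension two.
Repeatedly blowing up the reduced singular locus and normalizing gives a
regular scheme after finitely many steps. After finitely many further
blow-ups at closed points, the reduced closed fibre has strict normal
crossings.

\smallskip
\noindent\textbf{Grothendieck's existence theorem} \cite[\S5.1]{EGA}.
For a projective $T$-scheme $\cX$, restriction is an equivalence from
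coherent sheaves on $\cX$ to compatible systems of coherent sheaves on the
infinitesimal neighbourhoods of the reduced closed fibre.

\section{The setup}

Let $A$ be as in Theorem~\ref{B}, and put $n=\ind A$.

\subsection*{The cocycle}
The class of $A$ lies in $\Br(F)[n]=H^2(F,\mu_n)$. It is therefore
represented by a normalized $2$-cocycle $c$ of $\Gal(L/F)$ with values in
$\mu_n$, for some finite Galois extension $L/F$ containing $\mu_n$. Let $G$
be a Sylow $\ell$-subgroup of $\Gal(L/F)$, and let $E=L^G$.

If $R$ is a commutative ring with an action of $G$ and an equivariant
homomorphism $\mu_n\to R^\times$, write $R*G$ for the crossed product
\[
 R*G=\bigoplus_{g\in G}Ru_g,\qquad u_gf=g(f)u_g,\qquad
 u_gu_h=c(g,h)u_{gh}.
\]
The central simple $E$-algebra $B=L*G$ has degree $|G|$ and is Brauer
equivalent to $A\otimes_FE$. Since $[E:F]$ is prime to $\ell$, we have
$\ind B=n$. We detect indices by the following consequence of Wedderburn's
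theorem.
\begin{equation}\label{dim}
\parbox{0.85\textwidth}{The dimensions of the finitely generated modules over
a central simple algebra of degree $d$ and index $e$ are exactly the
multiples of $de$.}
\end{equation}

\subsection*{The model}
Choose an element of $F$ transcendental over $K$, and normalize the
corresponding $\mathbb P^1_T$ in $L$. The normalization is finite because $T$
is excellent, and $G$ acts on it over $T$. Resolve its singularities by the
procedure quoted above, which is canonical and hence equivariant.

Next, repeatedly blow up all the points at which the reduced closed fibre
fails to have strict normal crossings. This is again equivariant, and it
terminates. Indeed, any sequence of point blow-ups that achieves strict
normal crossings must blow up these points, and can be reordered to begin
with them; now induct on its length.

Finally, blow up every crossing point once more. Let $\cX$ be the resulting
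regular projective $T$-scheme, which has function field $L$. Its reduced
closed fibre is
\[
 Y=Y_1\cup Y_2,
\]
where $Y_2$ is the exceptional divisor of the last blow-up and $Y_1$ is the
union of the other components. Each $Y_i$ is a $G$-stable disjoint union of
regular curves, and $Y_1$ and $Y_2$ meet transversally in a finite reduced
scheme $Z$. (We allow $Y_2$ and $Z$ to be empty.)

\subsection*{Twisted sheaves}
As $\cX$ is normal, the roots of unity $c(g,h)$ are global units on $\cX$. A
\emph{twisted sheaf} on a $G$-stable subscheme of $\cX$ is a coherent sheaf
$V$ with additive bijections $u_g\colon V(U)\to V(gU)$, compatible with
restriction, such that
\[
 u_g(fs)=g(f)\,u_g(s),\qquad u_gu_h=c(g,h)u_{gh}.
\]
It is a \emph{twisted bundle} if $V$ is locally free. On an affine subscheme
$\Spec R$, a twisted sheaf is just a finitely generated $R*G$-module.

Twisted sheaves can be tensored with ordinary $G$-equivariant line bundles.
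If $V$ and $V'$ are twisted, then $\varphi\mapsto u_g\varphi u_g^{-1}$ is an
ordinary action of $G$ on the $\cO$-linear maps $V\to V'$, because the
cocycle cancels. Its fixed points are the morphisms of twisted sheaves.

The order of $G$ is invertible on $\cX$. We exploit this through two standard
lemmas.

\begin{lem}[Maschke]\label{maschke}
If $|G|$ is invertible in $R$, then an $R*G$-module that is projective over
$R$ is projective over $R*G$.
\end{lem}

\begin{proof}
A surjection of $R*G$-modules onto it has an $R$-linear section $s$. Then
$|G|^{-1}\sum_g u_gsu_g^{-1}$ is an $R*G$-linear section.
\end{proof}

\begin{lem}\label{faithful}
Let $(R,\fm)$ be a noetherian local ring, and let $g$ be an automorphism of
$R$ of finite order $e$ invertible in $R$. If $g$ acts trivially on $R/\fm$
and on $\fm/\fm^2$, then $g=1$.
\end{lem}

\begin{proof}
The action on every $\fm^r/\fm^{r+1}$ is trivial. Let $f\in R$ and
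$\delta=g(f)-f$. If $\delta\in\fm^r$, then
$0=\sum_{i=0}^{e-1}g^i(\delta)\equiv e\delta \pmod{\fm^{r+1}}$, so
$\delta\in\fm^{r+1}$. Hence $\delta\in\bigcap_r\fm^r=0$.
\end{proof}

\section{Proof of Theorem \ref{B}}

Each irreducible component of $Y$ defines a vertical valuation of $L$. Let
$\Omega$ be the finite set of restrictions of these valuations to $E$. Its
elements correspond to the $G$-orbits of components. Put
\[
 m=\max_{v\in\Omega}\ \ind(B\otimes_EE_v).
\]
These indices are powers of $\ell$, so all of them divide $m$. We construct a
twisted bundle of rank $m$ on each $Y_i$, then on $Y$, and then lift it to
$\cX$.

\subsection*{Step 1. Bundles on $Y_1$ and $Y_2$}
Fix $v\in\Omega$, and let $C$ be the union of the corresponding orbit of
components. We have $L\otimes_EE_v=\prod_{w\mid v}L_w$. Let $O$ be the
product of the valuation rings of the $L_w$, and let $\fr$ be its Jacobson
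radical. Then $O/\fr=\prod_{w\mid v}\kappa(w)$ is the ring of rational
functions on $C$.

By \eqref{dim}, the algebra $B\otimes_EE_v=(\prod_wL_w)*G$ has a module of
dimension $m|G|$ over $E_v$. Since $G$ permutes the factors $L_w$
transitively, this module is free of rank $m$ over $\prod_wL_w$. Choose a
basis $e_1,\dots,e_m$, and let $\Lambda$ be the $O$-span of the finitely many
elements $u_ge_j$. Then $\Lambda$ is free of rank $m$ over $O$, so
$\Lambda/\fr\Lambda$ is free of rank $m$ over $O/\fr$. Both carry the
operators $u_g$.

Regard $\Lambda/\fr\Lambda$ as a sheaf on $C$, constant on each component,
and take the $\cO_C$-submodule generated by the images of the $u_ge_j$. It is
coherent, torsion-free of rank $m$, and stable under the $u_g$. Since $C$ is
a regular curve, it is a twisted bundle.

Each $Y_i$ is a disjoint union of such curves $C$. We thus have twisted
bundles $V_1$ on $Y_1$ and $V_2$ on $Y_2$, both of rank $m$.

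\subsection*{Step 2. Gluing at the nodes}
The coordinate ring of $Z$ is a product of fields. By Lemma~\ref{maschke},
exact sequences of twisted sheaves on $Z$ split. So every twisted sheaf on
$Z$ is a direct sum of simple ones, each supported on a single $G$-orbit.

Let $\cI_i$ be the ideal sheaf of $Z$ in $Y_i$, and let $N_i=\cI_i/\cI_i^2$.
This is a $G$-equivariant line bundle on $Z$.

\begin{lem}\label{simple}
Let $S$ and $S'$ be simple twisted sheaves on $Z$ supported on the same
orbit. Then $S\otimes N_1^{\otimes a}\cong S'\otimes N_2^{\otimes b}$ for
some integers $a,b\ge0$.
\end{lem}

\begin{proof}
Let $z$ be a point of the orbit, $H\subseteq G$ its stabilizer, and $I$ the
kernel of the action of $H$ on the residue field $\kappa(z)$. The group $I$
acts on the lines $N_{1,z}$ and $N_{2,z}$ through characters
$\chi_1,\chi_2\colon I\to\kappa(z)^\times$. By transversality,
$N_{1,z}\oplus N_{2,z}$ is the cotangent space of $\cX$ at $z$. So
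$(\chi_1,\chi_2)$ is injective, by Lemma~\ref{faithful}. Hence $I$ is
abelian, and $\chi_1,\chi_2$ generate its group of characters with values in
an algebraic closure of $\kappa(z)$.

It follows that every representation of $I$ over $\kappa(z)$ is a direct sum
of characters $\chi_1^a\chi_2^{-b}$ with $a,b\ge0$. Choose one that occurs in
$\Hom_{\kappa(z)}(S_z,S'_z)$. Then
\[
 W=\Hom_{\kappa(z)}\bigl((S\otimes N_1^{\otimes a})_z,\
                         (S'\otimes N_2^{\otimes b})_z\bigr)
\]
satisfies $W^I\ne0$. The group $H/I$ acts faithfully on $\kappa(z)$ and
semilinearly on $W^I$, so $W^H\ne0$ by Galois descent. The $G$-translates of
a nonzero element of $W^H$ define a nonzero morphism of twisted sheaves
$S\otimes N_1^{\otimes a}\to S'\otimes N_2^{\otimes b}$. Both sides are
simple, so it is an isomorphism.
\end{proof}

We can realize these twists by modifying the bundles. Let $V$ be a twisted
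bundle on $Y_i$, with a decomposition $V|_Z=S\oplus Q$ into twisted sheaves.
Put $V'=\ker(V\to S)$. It is torsion-free, hence a twisted bundle of the same
rank, and $\cI_iV\subseteq V'\subseteq V$. In the exact sequence
\[
 0\longrightarrow \cI_iV/\cI_iV'\longrightarrow V'/\cI_iV'
  \longrightarrow V'/\cI_iV\longrightarrow0
\]
the left term is $\cI_i\otimes(V/V')=S\otimes N_i$ and the right term is $Q$.
The sequence splits, so
\begin{equation}\label{modify}
 V'|_Z\cong(S\otimes N_i)\oplus Q .
\end{equation}

By Lemma~\ref{simple}, all simple twisted sheaves on a given orbit have the
same rank there. So $V_1|_Z$ and $V_2|_Z$ have the same number of simple
summands on each orbit. Pair these summands off. For each pair $(S,S')$, take
$a,b$ as in the lemma. Apply \eqref{modify} $a$ times to that summand of
$V_1|_Z$, and $b$ times to that summand of $V_2|_Z$. The other summands are
unchanged. When all pairs have been treated, we have an isomorphism of
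twisted sheaves $V_1|_Z\cong V_2|_Z$.

Let $V\subseteq V_1\oplus V_2$ be the twisted sheaf on $Y$ consisting of the
pairs of sections that agree on $Z$ under this isomorphism. We have
$\cO_Y=\cO_{Y_1}\times_{\cO_Z}\cO_{Y_2}$. So, near a point of $Z$, a basis of
the common fibre lifted to both $V_1$ and $V_2$ is a local basis of $V$. Thus
$V$ is a twisted bundle of rank $m$ on $Y$.

\subsection*{Step 3. Lifting to $\cX$}
Choose two disjoint finite $G$-stable sets of closed points of
$Y\setminus Z$, each meeting every irreducible component of $Y$. They are
ample divisors on $Y$, so their complements $U$ and $U'$ are $G$-stable
affine open sets covering $Y$. The intersection $U\cap U'$ is also affine.

Let $Y^{(r)}\subset\cX$ be defined by the $r$th power of the ideal of $Y$.
Suppose that $V$ has been lifted to a twisted bundle $V^{(r)}$ on $Y^{(r)}$.
Let $R$ and $R/J$ be the coordinate rings of $U$ in $Y^{(r+1)}$ and
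$Y^{(r)}$, so that $J^2=0$. By Lemma~\ref{maschke}, $V^{(r)}(U)$ is a
finitely generated projective $(R/J)*G$-module, and so is the image of an
idempotent matrix. Idempotents lift modulo nilpotent ideals. Hence this
module lifts to a finitely generated projective $R*G$-module, which is a
twisted bundle on $\Spec R$. The same holds over $U'$.

Over $U\cap U'$ the two lifts are projective, by Lemma~\ref{maschke}. The
identification of their reductions therefore lifts to a morphism of twisted
bundles. This is an isomorphism, because it is one modulo a nilpotent ideal.
With only two open sets there is no cocycle condition, so the lifts glue to a
twisted bundle $V^{(r+1)}$ lifting $V^{(r)}$.

By Grothendieck's existence theorem, the system $(V^{(r)})_r$ comes from a
coherent sheaf $\cV$ on $\cX$. The operators $u_g$ are $\cO$-linear
isomorphisms $g_*V^{(r)}\to V^{(r)}$. By full faithfulness they come from
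operators on $\cV$ satisfying the same relations. So $\cV$ is a twisted
sheaf.

At a generic point $\eta$ of $Y$, the local ring of $\cX$ is a discrete
valuation ring. The stalk $\cV_\eta$ is free of rank $m$ modulo every power
of the maximal ideal, so it is free of rank $m$. Therefore the stalk of $\cV$
at the generic point of $\cX$ is a $B$-module of dimension $m$ over $L$, that
is, of dimension $m|G|$ over $E$. By \eqref{dim}, $n$ divides $m$.

Finally, choose $v\in\Omega$ with $\ind(B\otimes_EE_v)=m$, and denote its
restriction to $F$ also by $v$. Since $F\subseteq F_v\subseteq E_v$, we have
\[
 n\ \le\ m=\ind(A\otimes_FE_v)\ \le\ \ind(A\otimes_FF_v)\ \le\ n .
\]
This proves Theorem~\ref{B}. \qed

\section{Proof of Theorem \ref{A}}

Let $M/F$ be a Galois extension with group $\Gamma$ which is a maximal
subfield of a central division $F$-algebra. Let $P$ be a Sylow subgroup of
$\Gamma$, and put $F'=M^P$. The centralizer $D'$ of $F'$ is a central
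division $F'$-algebra of degree $|P|$, with maximal subfield $M$.

By Theorem~\ref{B} applied to $F'$, there is a vertical valuation $v$ of $F'$
such that $D=D'\otimes_{F'}F'_v$ is a division algebra. Its commutative
subalgebra $M_v=M\otimes_{F'}F'_v$ is then a maximal subfield, Galois over
$F'_v$ with group $P$. Put $\kappa=\kappa(v)$. This is a finite extension of
the residue field of the vertical valuation $v|_F$. So it suffices to find
$P_1$ and $P_2$ satisfying (1) such that $P_1/P_2$ is admissible over a
finite extension of $\kappa$.

Since $F'_v$ is complete, $v$ extends to a discrete valuation $w$ of $D$. The
residue division ring $\overline D$ is a finite-dimensional $\kappa$-algebra,
and it contains the residue field $\overline M$ of $M_v$.

\subsection*{The subgroups}
By Skolem--Noether, each $\sigma\in P$ is induced by conjugation by some
$x_\sigma\in D^\times$. As $M_v$ is its own centralizer, $x_\sigma$ is unique
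up to a factor in $M_v^\times$. Thus $\sigma\mapsto w(x_\sigma)$ defines a
homomorphism from $P$ to the cyclic group $w(D^\times)/w(M_v^\times)$. Let
$P_1$ be its kernel.

Let $I$ be the kernel of the action of $P$ on $\overline M$. By
Lemma~\ref{faithful}, applied to the valuation ring of $M_v$, the group $I$
acts faithfully on the one-dimensional $\overline M$-space $\fm/\fm^2$. So
$I$ is cyclic. Put $P_2=P_1\cap I$. Then $P_1$ and $P_2$ are normal in $P$,
and $P/P_1$ and $P_2$ are cyclic. This proves (1).

\subsection*{The division algebra}
For $\sigma\in P_1$, rescale $x_\sigma$ by an element of $M_v^\times$ so that
$w(x_\sigma)=0$, taking $x_1=1$. Let $y_\sigma\in\overline D^\times$ be its
residue. Then
\begin{equation}\label{relations}
 y_\sigma ay_\sigma^{-1}=\sigma(a),\qquad
 y_\sigma y_\rho\in\overline M^\times y_{\sigma\rho}
 \qquad(a\in\overline M,\ \ \sigma,\rho\in P_1).
\end{equation}
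Hence
\[
 \widetilde M=\sum_{\sigma\in P_2}\overline My_\sigma
 \quad\subseteq\quad
 \Delta=\sum_{\sigma\in P_1}\overline My_\sigma
\]
are $\kappa$-subalgebras of $\overline D$, and so are division rings. If
$\tau$ generates $P_2$, then $\widetilde M$ is generated by $\overline M$ and
$y_\tau$. These commute, because $\tau\in I$. So $\widetilde M$ is a field.

By \eqref{relations} and the normality of $P_2$, conjugation by $y_\sigma$
preserves $\widetilde M$ for every $\sigma\in P_1$. Since $\overline M$
centralizes $\widetilde M$, this defines an action of $P_1$ on
$\widetilde M$. An element $\sigma\in P_2$ acts trivially, because
$y_\sigma\in\widetilde M$. An element of $P_1\setminus P_2$ acts nontrivially
already on $\overline M$. Therefore $\widetilde M$ is Galois with group
$P_1/P_2$ over the fixed field $\kappa'$, which is a finite extension of
$\kappa$.

Let $\sigma$ run through coset representatives of $P_1/P_2$. The elements
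$y_\sigma$ span $\Delta$ over $\widetilde M$, and by \eqref{relations} they
multiply as the cosets do, up to factors in $\widetilde M^\times$. So
$\Delta$ is a nonzero quotient of a crossed product algebra of
$\widetilde M/\kappa'$. Such an algebra is simple, so it is isomorphic to
$\Delta$. Thus $\Delta$ is a central division $\kappa'$-algebra with maximal
subfield $\widetilde M$, and $P_1/P_2$ is admissible over $\kappa'$. This
proves (2). \qed

\begin{rem}
The application in \cite{RS} follows at once. Suppose that $k$ is finite, so
that $\kappa'$ is a global function field. By the
Albert--Brauer--Hasse--Noether theorem, the algebra $\Delta$, whose degree is
a prime power, remains a division algebra over some completion of $\kappa'$.
Thus $P_1/P_2$ is the Galois group of a tamely ramified extension of a local
field, and is metacyclic. So $P$ is generated by four elements. In particular,
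$(\mathbb Z/\ell\mathbb Z)^5$ is not admissible over $\mathbb Q_p(t)$ for
primes $\ell\ne p$.
\end{rem}

\end{document}
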